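# Information theory of spatial networks: the embedding dimension of the optimal ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical information theory of networks predicts an optimal distribution of the distances between nodes, but does not show that any arrangement of nodes produces it. Here we construct such arrangements. We prove that the optimal distribution is attained exactly in a Euclidean space of finite dimension for a wide class of link costs, including the linear and the logarithmic cost. For a linking probability decaying as $\delta^{-\alpha}$ and a fixed Lagrange multiplier $\lambda$, the smallest possible dimension grows as $\alpha^2$. The previously proposed criterion $D>\alpha(\lambda+1)+1$ is therefore not sufficient. For large $\alpha$ we locate the sharp threshold $D\simeq\alpha^2/[4\psi'(\lambda+1)]$ above which the optimal entropy is approached, where $\psi'$ is the trigamma function. Finally we prove that the optimal joint distribution of distances and scalar latent variables cannot be realized in any Euclidean, spherical or hyperbolic space.

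**Keywords:** information theory, spatial networks, latent variables, distance distributions, embedding dimension

## 1 Introduction

The nodes of transportation networks, and of many other spatial networks, are spread unevenly in space. Maximum entropy ensembles describe the links of such networks once the positions are known. They do not say which positions we should expect.

The classical information theory of networks, proposed by Radicchi, Krioukov, Hartle and Bianconi [1] and presented for spatial ensembles by Bianconi [2], addresses this question with an optimization principle. For a linking probability proportional to $\delta^{-\alpha}$, the optimal density of the distance $\delta$ between two random nodes is proportional to $\delta^{\alpha(\lambda+1)}e^{-c\delta^\alpha}$. From the behaviour at small $\delta$, Ref. [1] obtains $D>\alpha(\lambda+1)+1$ as a requirement on the dimension. Ref. [2] concludes that the ensemble can be embedded in these dimensions.

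However, the optimization runs over all probability densities, and the distances between points of $\mathbb R^D$ cannot have an arbitrary density. To predict a distribution of nodes, the theory needs a proof that its optimum comes from one.

The corresponding question for abstract metric spaces was posed by Aldous, Blanc and Curien [3]. After partial results in Refs. [3,4], Thäle and Tuchel [5] proved that every atomless law with $0$ in its support is the distance distribution of some metric space. These constructions adapt the metric to the target law. In a spatial network the metric is given, and only the nodes can be moved.

In this work we treat the Euclidean problem. In Sec. 2 we define the embedding dimension and state the results. In Sec. 3 we construct node distributions with a prescribed distance distribution, in a dimension of optimal order. In Sec. 4 we apply the construction to the optimal ensembles and derive the sharp threshold. Sec. 5 covers nodes that also carry a scalar latent variable. We do not optimize the numerical constants of the construction, which are large.

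## 2 Optimal ensembles and their embedding dimension

### 2.1 The general framework

In the classical spatial ensemble [1,2], each of $L$ links joins the nodes $i,j\in\{1,\dots,N\}$ with probability $g(\delta_{ij})/N^2$, where $g=e^{-\beta w}/z$. We take $\beta>0$ and a cost $w$ that is strictly increasing and continuously differentiable on $(0,\infty)$.

Let $\omega$ be the density of the distance between two random nodes, and let $\Pi=\omega g$ be the density of the length of a link. Both must be normalized. The entropies of the ensemble and of its compressed version are

$$S=2L\ln N-L\int\Pi\ln g\,d\delta,\qquad H=-L\int\Pi\ln\Pi\,d\delta .$$

Maximizing $H$ at fixed $S$ gives

$$\omega^\star=Cg^{-\lambda-1}e^{-\rho/g}. \tag{1}$$

Throughout we assume that $\lambda,\rho>0$ and that $\omega^\star$ and $\Pi^\star=\omega^\star g$ are normalized. Substituting Eq. (1) in the Kullback–Leibler divergence shows that any normalized pair $\omega,\Pi$ with finite $S$ obeys

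$$(H^\star+\lambda S^\star)-(H+\lambda S)=L\,\mathrm{KL}(\Pi\|\Pi^\star). \tag{2}$$

For the power law $g=\delta^{-\alpha}/z$ we choose the unit of length so that $\rho z=1$. Then

$$\omega^\star(\delta)\propto\delta^{s-1}e^{-\delta^\alpha},\qquad s=\alpha(\lambda+1)+1. \tag{3}$$

The variable $y=\delta^\alpha$ has the Gamma law of shape $a=s/\alpha$, and the normalization of $\Pi^\star$ gives $\rho=a-1$.

### 2.2 Realizable distance distributions

We call a law *realizable in* $\mathbb R^D$ if it is the law of $|X-X'|$ for independent points $X,X'$ with a common distribution $\mu$ on $\mathbb R^D$.

At fixed $D$, *a weak limit of realizable laws is realizable*. Indeed, along a convergent sequence there is an $R$ with $\mathbb P(|X-X'|\le R)>1/2$. After a translation, each $\mu$ gives mass above $1/2$ to the ball of radius $R$ about the origin. Hence $\mathbb P(|X|>R+t)\le2\,\mathbb P(|X-X'|>t)$. The node distributions are therefore tight, and any limit point realizes the limit law.

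This applies to empirical measures. Thus a law is realizable exactly when it is the large-$N$ limit of the distances in some configurations of $N$ points, random or not.

The *embedding dimension* $D^\star$ is the least $D$ in which $\omega^\star$ is realizable. The *entropy deficit* is

$$\Delta_D=\inf\Big\{\mathrm{KL}(\Pi\|\Pi^\star):\ \omega\text{ realizable in }\mathbb R^D,\ \int\omega g\,d\delta=1\Big\}.$$

By Eq. (2), it is the loss in $H+\lambda S$ per link caused by placing the nodes in $\mathbb R^D$. Since $\omega=\Pi/g$, for every $A>0$ we have

$$\|\omega-\omega^\star\|_1=2\int(\omega^\star-\omega)_+\le2A\|\Pi-\Pi^\star\|_1+2\int_{1/g>A}\omega^\star . \tag{4}$$

Pinsker's inequality and the closure property now give $\Delta_D=0$ if and only if $D\ge D^\star$.

### 2.3 Main results

**Result 1 (general cost).** *Suppose that $\delta w'(\delta)$ has a limit in $[0,\infty]$ as $\delta\to0$. Then $D^\star$ is finite if and only if this limit is finite. In particular $D^\star$ is finite for $w=\delta$ and for $w=\ln\delta$.*

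**Result 2 (power law).** *For the distribution (3) and all $\alpha,\lambda>0$,*

$$\max\Big\{s,\ \frac{\alpha^2}{4\psi'(a)}-\frac12\Big\}\le D^\star\le17s^2+10^6(s+a). \tag{5}$$

*Hence $D^\star=\Theta(\alpha^2)$ as $\alpha\to\infty$ at fixed $\lambda$. Moreover:*

*(a) For every $\alpha>2$ and every integer $D>\alpha+1$, there is an interval of $\lambda$ on which $s<D<D^\star$.*

*(b) For every $\alpha\le2$ there is a constant $C_\alpha$ such that $s\le D^\star\le C_\alpha s$ for all $\lambda>0$.*

For example, take $\alpha=8$ and $\lambda=1$. The criterion $D>s$ allows $D=18$, whereas Eq. (5) and $\psi'(a)\le1/(a-1/2)$ give $D^\star\ge26$.

**Result 3 (sharp threshold).** *For the power law, fix $\lambda>0$ and let $\alpha\to\infty$ with $D/\alpha^2\to d$. Put*

$$d_c=\frac1{4\psi'(\lambda+1)}.$$

*If $d>d_c$ then $\Delta_D\to0$. If $d<d_c$ then $\liminf\Delta_D>0$.*

When each node also carries a scalar latent variable $\theta$, the optimum found in Refs. [1,2] is

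$$\omega^\star(\theta,\theta',\delta)=C[\theta\theta'g(\delta)]^{-\lambda-1}\exp\Big[-\frac{\nu}{\theta\theta'g(\delta)}\Big],\qquad\nu>0. \tag{6}$$

This expression is invariant under $(\theta,\theta')\to(c\theta,\theta'/c)$, so it cannot be normalized over all $\theta,\theta'>0$. We assume it is normalized over $\theta,\theta'\in[\theta_1,\theta_2]$ and $0<\delta<\delta_{\max}$, where $0<\theta_1<\theta_2<\infty$ and $\delta_{\max}\le\infty$.

A metric space has *negative type* if $e^{-t\delta(X,X')}$ is a positive semidefinite kernel for all $t>0$ [6]. Euclidean spaces, spheres and real hyperbolic spaces of every dimension have this property [7].

**Result 4 (scalar latent variables).** *The law (6) is not produced by any distribution of nodes in a separable space of negative type, and it is not a weak limit of laws so produced.*

### 2.4 Two lower bounds on the dimension

The first bound is a covering argument (see Ref. [3]). Divide a cube of positive $\mu$-mass into $O(r^{-D})$ cells of diameter at most $r$. The Cauchy–Schwarz inequality gives, for some $c>0$,

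$$\mathbb P(\delta\le r)\ge cr^D,\qquad 0<r\le1. \tag{7}$$

The second is a form of the Welch bound [8]. Suppose $\mathbb E\delta^4<\infty$, centre $X$, and let $\Sigma$ be its covariance matrix. Then $\mathbb E\delta^2=2\operatorname{tr}\Sigma$ and $\operatorname{Var}\delta^2=2\operatorname{Var}|X|^2+4\operatorname{tr}\Sigma^2$. Since $\operatorname{tr}\Sigma^2\ge(\operatorname{tr}\Sigma)^2/D$, we get

$$D\ge D_0:=\frac{(\mathbb E\delta^2)^2}{\operatorname{Var}\delta^2}. \tag{8}$$

## 3 Node distributions with prescribed distances

### 3.1 The general statement

In this section we work with the squared distance $x=\delta^2$.

**Result 5.** *Let $f$ be a probability density on $(0,\infty)$ with distribution function $F$. Let $q\ge1$ be an integer and put $\varepsilon=10^{-2q-10}$. Assume that*

*(i) $x^{1-q}f(x)$ is non-increasing;*

*(ii) there are $x_0>0$ and $\Lambda\ge16$ such that $F(x_0)\ge1-\varepsilon$ and $F(x/\Lambda)\le\varepsilon F(x)$ for all $x\le x_0$.*

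*Then $f$ is the density of $|X-X'|^2$ for independent, identically distributed points of $\mathbb R^D$, with*

$$D\le17(2q+1)^2+5000\,q\ln\Lambda+11. \tag{9}$$

The order $q^2$ cannot be improved. The density $qx^{q-1}$ on $(0,1)$ satisfies both assumptions with $\Lambda=10^{12}$, and Eq. (8) requires $D\ge q(q+2)$.

We start from an observation of Gross [4]. If two independent labels have distribution function $\sqrt F$, their maximum has distribution function $F$. Taking this maximum as the distance gives a non-separable space. Thäle and Tuchel [5] obtain separable spaces by gluing components whose mutual distances depend on only one of the two points.

We will arrange that in $\mathbb R^D$ the squared distance equals the larger label for most pairs, and never exceeds it. A fixed point argument then corrects for the remaining pairs.

We rescale so that $x_0=1$. Assumption (i) gives $F>0$ on $(0,\infty)$ and, for $c\ge1$,

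$$f(cx)\le c^{q-1}f(x),\qquad F(cx)\le c^qF(x). \tag{10}$$

### 3.2 The position of a node

**Labels.** Let $\mathcal K$ be the set of probability densities $m$ with $f/2\le m\le3f/2$. Given $m\in\mathcal K$, each node receives a label $\tau$ with distribution function

$$W(\tau)=\Big(\int_0^\tau m\Big)^{1/2}$$

and density $\phi=m/(2W)$. Note that $W(u)^2/W(v)^2\le3F(u)/F(v)$. For two nodes we write $\tau$ for the larger label and use primes for the other node. The joint density of the labels is

$$m(\tau)\,\frac{\phi(\tau')}{W(\tau)},\qquad\tau'<\tau. \tag{11}$$

**Auxiliary variables.** Let $u$ be uniform on the unit sphere of $\mathbb C^{n+1}$. The projector $Q=uu^\dagger$ is a unit vector in the real space of Hermitian matrices, which has dimension $(n+1)^2$. It is a uniform point of the projective space $\mathbb{CP}^n$. The squared moduli of the coordinates of $u$ are uniform on a simplex, so for two independent copies

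$$B:=1-\langle Q,Q'\rangle\quad\text{has density }nB^{n-1}\text{ on }(0,1). \tag{12}$$

In this section $n=2q$, so that

$$\mathbb EB^{-q}=2,\qquad\mathbb E[B^{-q}\ln(1/B)]=2/q. \tag{13}$$

Independently of its label, each node receives three independent variables:

- a projector $Q$;
- a uniform *colour* in $\{1,\dots,16\}$;
- a unit vector $V=(\sqrt3,v)/2\in\mathbb R^4$, with $v$ uniform on the unit sphere of $\mathbb R^3$.

The product $\langle V,V'\rangle$ is uniform on $[1/2,1]$.

**Bins.** Put

$$\eta=\frac1{1000q},\qquad\kappa=4\eta,\qquad M=1+\Big\lceil\frac{\ln\Lambda}{\eta}\Big\rceil .$$

For $j\ge0$ define

$$\tau_j=(1-\eta)^j,\qquad I_j=(\tau_{j+1},\tau_j],\qquad h_j=\sqrt{(\tau_j-\tau_{j+1})/2}.$$

The choice of $M$ and assumption (ii) give

$$\frac{\tau_{j+M}}{\tau_{j+1}}\le\frac1\Lambda\le\frac1{16},\qquad\frac{W(\tau_{j+M})}{W(\tau_{j+1})}\le\sqrt{3\varepsilon}. \tag{14}$$

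**The space.** We take the orthogonal sum of

- a copy of $\mathbb R^M$, with orthonormal basis $e_0,\dots,e_{M-1}$ extended by $e_{j+M}=-e_j$;
- $M$ copies of $\mathbb R^4$, indexed modulo $M$;
- one space of Hermitian matrices for each colour;
- a *tail space* of dimension $1+(2q+1)^2$.

The total dimension is $17(2q+1)^2+5M+1$, which obeys Eq. (9).

**Positions.** For $\tau\in I_j$ define

$$t=\frac{\tau_j-\tau}{2h_j}\in[0,h_j),\qquad r=\sqrt{\tau_j/2-t^2},\qquad\gamma=\sum_{i<j}h_ie_i+te_j .$$

The node is placed at

$$X=\gamma+rZ,\qquad Z=\sqrt\kappa\,V+\sqrt{1-\kappa}\,Q,$$

where $V$ lies in the $j$-th copy of $\mathbb R^4$ and $Q$ lies in the space of the node's colour. The radius $r$ is a continuous increasing function of $\tau\in(0,1]$. Inside $I_j$ it obeys

$$\frac\tau2\le r^2\le\frac{\tau_j}2,\qquad\frac{dr}{d\tau}=\frac{t}{2h_jr}\le\frac1{2r}. \tag{15}$$

For $\tau>1$ the node is placed in the tail space, at $X=r\,(1,Q)/\sqrt2$ with $r=\sqrt{\tau-1/2}$.

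### 3.3 The distance between two nodes

For labels in $(0,1]$ we have $\zeta:=\langle Z,Z'\rangle\in[0,1]$ and

$$x=|\gamma-\gamma'|^2+r^2+r'^2-2rr'\zeta. \tag{16}$$

Let $\tau\in I_j$ and $\tau'\in I_k$ with $k>j$. Then

$$\gamma'-\gamma=(h_j-t)e_j+\sum_{j<i<k}h_ie_i+t'e_k .$$

If $k-j<M$, these directions are orthogonal, and

$$|\gamma-\gamma'|^2+r^2+r'^2=(h_j-t)^2+\frac{\tau_{j+1}-\tau_k}2+\frac{\tau_j}2-t^2+\frac{\tau_k}2=\tau. \tag{17}$$

If $k-j\ge M$, each coordinate of $\gamma'-\gamma$ is, up to sign, an alternating sum $c_1-c_2+c_3-\cdots$ with $c_1\ge0$ and $c_2\ge c_3\ge\dots\ge0$. Its square is at most $\max(c_1,c_2)^2\le\sum c_i^2$. The left side of Eq. (17) is then at most $\tau$.

The same computation shows that $|X'|^2\le1/2$ for $\tau'\in I_k$, with equality if $k<M$.

Consequently $x=\tau$ for two kinds of pairs, which we call *exact*:

- $\tau\in I_j$ and $\tau'\in I_k$, with $0<k-j<M$ and different colours;
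- $\tau>1$ and $\tau'\in I_k$, with $k<M$.

### 3.4 The contribution of the other pairs

We now show that $x$ has a density $\mathcal L(m)$ satisfying

$$|\mathcal L(m)-m|\le f/2\qquad\text{for every }m\in\mathcal K. \tag{18}$$

We use the following change of variables. Fix all variables except $\tau$. Suppose that on some interval $x$ is a continuous, piecewise smooth function of $\tau$, with $b\tau\le x\le\tau$ and $dx/d\tau\ge b>0$. Then Eq. (10) gives

$$\frac{m(\tau)}{dx/d\tau}\le\frac32\,b^{-q}f(x). \tag{19}$$

The pairs that are not exact fall into five classes. For each class we bound its contribution to the density of $x$.

**Class 1: $0<k-j<M$ and equal colours.** Here $\zeta=(1-\kappa)(1-B)$ and $x=\tau-2rr'\zeta$. For fixed $\tau'$, the allowed values of $\tau$ form an interval. Eq. (17) gives $2rr'\le\tau$, and Eq. (15) gives $dx/d\tau\ge1-\zeta r'/r\ge B$. Hence Eq. (19) holds with $b=B$.

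At a given $x$ we have $\max(x,\tau')\le\tau\le x/B$. By Eq. (11), the contribution is at most

$$\frac3{32}f(x)\,\mathbb E\Big[B^{-q}\int_0^{x/B}\frac{\phi(\tau')\,d\tau'}{W(\max(x,\tau'))}\Big].$$

The integral equals $1+\ln[W(x/B)/W(x)]$, which is at most $1+\frac12\ln(3B^{-q})$. By Eq. (13), the contribution is at most

$$\tfrac3{32}(3+\ln3)f(x)\le0.385f(x).$$

**Class 2: both labels in the same bin $I_j$.** Let $m_j=\int_{I_j}m$ and $w_j=W(\tau_j)-W(\tau_{j+1})$. Since $(1-\eta)^{-q}-1\le2q\eta$, Eq. (10) gives $m_j\le6q\eta\,W(\tau_{j+1})^2$. Also $w_j\le m_j/[2W(\tau_{j+1})]$. Therefore $w_j\le3q\eta\,W(\tau_{j+1})$. For any $x\le\tau_{j+1}$, the probability that both labels lie in $I_j$ obeys

$$w_j^2\le\tfrac32q\eta\,m_j\le\tfrac94q\eta^2\tau_j\,(\tau_j/x)^{q-1}f(x). \tag{20}$$

Put $\tilde B=B$ if the colours agree and $\tilde B=1$ otherwise. Eq. (16) becomes

$$x=\tau_j-2tt'-2rr'\zeta,\qquad\zeta=\kappa\langle V,V'\rangle+(1-\kappa)(1-\tilde B),$$

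with $2rr'\ge\tau_{j+1}$. Condition on everything except $V,V'$. Then $x$ is uniform on an interval of length $\kappa rr'\ge\eta\tau_j$.

From $\zeta\ge\kappa/2$ we get $x\le\tau_{j+1}$. From $2rr'(1-\zeta)\le x\le\tau_j-2rr'\zeta$ we get

$$(1-5\eta)\tilde B\le x/\tau_j\le\tilde B+5\eta .$$

For given $x$ and $\tilde B$, the number of indices $j$ satisfying this condition is at most

$$1+\frac1\eta\ln\frac{1+5\eta/\tilde B}{1-5\eta}\le\frac{12}{\tilde B}.$$

We divide Eq. (20) by $\eta\tau_j$ and sum over these indices. The contribution is at most

$$27q\eta\,(1-5\eta)^{-q}\,\mathbb E[\tilde B^{-q}]\,f(x)\le0.055f(x).$$

**Class 3: $k-j\ge M$.** Eq. (14) gives $r'\le r/4$ and $h_{j+M}\le h_j/4$. Thus $\tau\ge x\ge(r-r')^2\ge\tau/4$.

Put $\xi=\gamma'-\sum_{i<j}h_ie_i$. Inside $I_j$,

$$x=\tau_j/2+|\xi|^2-2t\langle e_j,\xi\rangle-2rr'\zeta .$$

The alternating signs give $\langle e_j,\xi\rangle\ge h_j-h_{j+M}\ge3h_j/4$. Hence $dx/d\tau\ge3/4-r'/r\ge1/2$, and Eq. (19) holds on each bin with $b=1/4$.

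At most $2+\eta^{-1}\ln4\le1400q$ bins meet $[x,4x]$. By Eqs. (11) and (14), the contribution is at most

$$1400q\cdot\tfrac32\,4^q\sqrt{3\varepsilon}\,f(x)\le0.015f(x).$$

**Class 4: $\tau>1$ and $\tau'\le\tau_M$.** Here $x=\tau-1/2+|X'|^2$, so Eq. (19) holds with $b=1/2$. By Eq. (14), the contribution is at most $\frac32\,2^q\sqrt{3\varepsilon}\,f(x)\le10^{-4}f(x)$.

**Class 5: $\tau>\tau'>1$.** Here $x=(r-r')^2+rr'B$. It follows that

$$\tau\ge r^2\ge x\ge B(r^2-rr'+r'^2)\ge\tfrac38B\tau,\qquad\frac{dx}{d\tau}=\frac{2(r-r')+r'B}{2r}\ge\frac B2 .$$

So Eq. (19) holds with $b=3B/8$. Assumption (ii) gives $[1-W(1)]/W(1)\le2\varepsilon$. The contribution is at most $6\varepsilon(8/3)^qf(x)\le10^{-4}f(x)$.

Adding the five bounds, the inexact pairs contribute a density $m_+\le f/2$ to the law of $x$.

Given $\tau$, the probability that the pair is inexact is at most $1/16+3q\eta+\sqrt{3\varepsilon}+2\varepsilon<1/3$. These pairs therefore contribute a density $m_-\le m/3\le f/2$ to the law of $\tau$.

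Exact pairs have $x=\tau$, so $\mathcal L(m)=m-m_-+m_+$. This proves Eq. (18).

### 3.5 The fixed point

Define

$$\Phi(m)=f+m-\mathcal L(m).$$

The function $\Phi(m)$ has integral one, so Eq. (18) shows that $\Phi$ maps $\mathcal K$ into itself.

Regard $\mathcal K$ as a subset of the locally convex space of finite signed measures, with the topology of weak convergence. It is non-empty, convex, tight and closed, hence compact.

The map $\Phi$ is continuous. Indeed, weak convergence of $m$ in $\mathcal K$ implies pointwise convergence of $W$, and so convergence in law of the labels. The position $X$ is a continuous function of the label and the auxiliary variables, except on the null set $\tau\in\{\tau_j\}$.

By the Schauder–Tychonoff theorem, a continuous map of a non-empty compact convex subset of a locally convex space into itself has a fixed point. At a fixed point of $\Phi$ we have $\mathcal L(m)=f$. This proves Result 5.

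## 4 Embedding the optimal ensembles

### 4.1 General cost of the links

Here we derive Result 1. Assumption (i) is equivalent to $d\ln\omega^\star/d\ln\delta\le2q-1$, and Eq. (1) gives

$$\frac{d\ln\omega^\star}{d\ln\delta}=\beta\,\delta w'(\delta)\Big(\lambda+1-\frac\rho{g(\delta)}\Big).$$

The normalization of $\omega^\star$ forces $g\to0$ at infinity, so this expression is non-positive for large $\delta$. If $\delta w'(\delta)$ has a finite limit at zero, the expression is bounded above. Then (i) holds for some $q$.

Choose $x_0$ with $F(x_0)\ge1-\varepsilon$. Since $g^{-\lambda-1}$ is increasing, for $x\le x_0$ we have

$$F(x/\Lambda)\le\Lambda^{-1/2}e^{\rho/g(\sqrt{x_0})}F(x).$$

Thus (ii) holds for large $\Lambda$, and $D^\star$ is finite.

If instead $\delta w'(\delta)\to\infty$, then $\omega^\star\le Cg^{-\lambda-1}$ vanishes at zero faster than every power. Eq. (7) then excludes every finite $D$.

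### 4.2 Power-law linking probability

Here we derive Result 2.

**Lower bound.** Eq. (7) gives $D^\star\ge s$. The moments of the distribution (3) are $\mathbb E\delta^p=\Gamma(a+p/\alpha)/\Gamma(a)$. Since $\psi'=(\ln\Gamma)''$ is decreasing,

$$\ln\Big(1+\frac1{D_0}\Big)=\ln\frac{\Gamma(a)\Gamma(a+4/\alpha)}{\Gamma(a+2/\alpha)^2}\le\frac{4\psi'(a)}{\alpha^2}. \tag{21}$$

The lower bound in Eq. (5) follows from Eq. (8) and $1/(e^v-1)\ge1/v-1/2$.

**Upper bound.** Assumption (i) holds with $q=\lceil s/2\rceil\le s$. Put

$$E=\ln(1/\varepsilon),\qquad y_0=2(a+E),\qquad x_0=y_0^{2/\alpha}.$$

Chernoff's bound gives $1-F(x_0)\le2^ae^{-y_0/2}\le\varepsilon$. For $x\le x_0$, Eq. (3) gives $F(x/\Lambda)\le\Lambda^{-s/2}e^{y_0}F(x)$. So (ii) holds with $\ln\Lambda=2(3E+2a)/s$, which exceeds $\ln16$. Since $3E\le7(s+12)$ and $s>1$, Eq. (9) yields

$$D^\star\le17(s+3)^2+10^4(7s+84+2a)+11\le17s^2+10^6(s+a).$$

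**The case $\alpha>2$.** Suppose the distribution (3) with $s=D$ were realizable in $\mathbb R^D$. Apply an independent uniform rotation to $X-X'$. The resulting vector has density $p(\mathbf x)\propto e^{-|\mathbf x|^\alpha}$.

Its characteristic function $\hat p$ is an average of $|\hat\mu|^2$ over rotations, so $\hat p\ge0$. As $p$ is bounded, $\hat p$ is integrable, and

$$p(0)-p(\mathbf x)=(2\pi)^{-D}\int(1-\cos\mathbf k\cdot\mathbf x)\,\hat p(\mathbf k)\,d\mathbf k .$$

The left side is $o(|\mathbf x|^2)$. Fatou's lemma then gives $\int|\mathbf k|^2\hat p=0$, which is impossible.

Thus the law with $s=D$ is not realizable in $\mathbb R^D$. By the closure property of Sec. 2.2, neither are the laws with $s$ slightly below $D$. This proves (a).

**The case $\alpha\le2$.** We use two results of Bondesson [9].

- A power, with exponent at least one, of a Gamma variable is a generalized gamma convolution. For $x=y^{2/\alpha}$ this means that $\mathbb Ee^{-ux}=e^{-\ell(u)}$ with $\ell(u)=\int\ln(1+u/t)\,U(dt)$, for a positive measure $U$.
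- If such a measure $U$ has finite mass $b$, the corresponding density is $x^{b-1}$ times a completely monotone function.

In our case $\mathbb Ee^{-ux}\sim cu^{-s/2}$ as $u\to\infty$, so $U$ has mass $s/2$. Let $n=\lceil s\rceil$. Then $x$ is a sum of $n$ independent copies of a variable $\tilde x$ associated with $U/n$. The density of $\tilde x$ is non-increasing, so it satisfies (i) with $q=1$.

We now check (ii) for the distribution function $\tilde F$ of $\tilde x$, with $\varepsilon=10^{-12}$. Markov's inequality allows $x_0=\mathbb Ex/(n\varepsilon)$. We have $\mathbb Ex=\int t^{-1}U(dt)$ and $\operatorname{Var}x=\int t^{-2}U(dt)$. The function $u\ell'(u)=\int\frac u{u+t}U(dt)$ is increasing. The Cauchy–Schwarz inequality at $u_0=1/x_0$ therefore gives, for $u\ge u_0$,

$$\frac{u\ell'(u)}n\ge\frac1n\,\frac{(u_0\mathbb Ex)^2}{u_0\mathbb Ex+u_0^2\operatorname{Var}x}=\frac\varepsilon{1+\varepsilon n/D_0}\ge c_\alpha>0 .$$

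The last step uses Eq. (21) and $\psi'(a)\le2/a$, which give $n/D_0\le2s(e^{8/(\alpha s)}-1)\le2e^{8/\alpha}$.

For every $v>0$, Markov's inequality and the concavity of $\tilde F$ give

$$e^{-1}\tilde F(v)\le\mathbb Ee^{-\tilde x/v}=\int_0^\infty e^{-t}\tilde F(tv)\,dt\le2\tilde F(v).$$

It follows that $\tilde F(v/\Lambda)\le2e\,\Lambda^{-c_\alpha}\tilde F(v)$ for $v\le x_0$. So (ii) holds with $\Lambda$ depending only on $\alpha$.

Result 5 now realizes $\tilde x$ as a squared distance in a dimension depending only on $\alpha$. Squared distances add in a Cartesian product, so the product of $n$ copies realizes $x$. This proves (b).

### 4.3 The threshold for the optimal entropy

Here we derive Result 3. Recall that $y=\delta^\alpha$ and $g=\rho/y$, with $\rho=\lambda+1/\alpha$. The normalization of $\Pi$ reads $\mathbb E[1/y]=1/\rho$.

#### 4.3.1 Dimensions below the threshold

Suppose that $\mathrm{KL}(\Pi\|\Pi^\star)\to0$ along a sequence of node distributions $\mu$ on $\mathbb R^D$ with $\alpha\to\infty$. We must show that $\liminf D/\alpha^2\ge d_c$.

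By Eq. (4), $\|\omega-\omega^\star\|_1\to0$. Hence

$$T=\frac\alpha2(\delta^2-1)$$

converges in law to the logarithm of a Gamma variable of shape $\lambda+1$. This limit has variance $\psi'(\lambda+1)$. Also $T\ge\ln y$, so $\mathbb Ee^{-T}\le1/\lambda$.

We cannot apply Eq. (8) directly, because rare pairs might carry most of the variance. We first remove a small fraction of the nodes.

Fix $0<\epsilon<1/2$ and put $p=12^{-4}$. Choose $A>0$ with $\mathbb P(T>A)\le\epsilon p/2$ for all large $\alpha$. Let $\mathcal G$ be the set of positions $X$ with $\mathbb P(T>A\mid X)\le p/2$. Then $\mu(\mathcal G)\ge1-\epsilon$. The set $\mathcal G$ is bounded, since any two of its points lie within distance $\sqrt{1+2A/\alpha}$ of a common point.

From now on we condition $\mu$ on $\mathcal G$ and move its mean to the origin. We then have

$$\mathbb P(T>A\mid X)\le p,\qquad\mathbb Ee^{-T}\le4/\lambda .$$

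Write

$$T=R+R'-K,\qquad R=\frac\alpha2\Big(|X|^2-\frac12\Big),\qquad K=\alpha\langle X,X'\rangle .$$

Every power of $\langle X,X'\rangle$ is a positive semidefinite kernel, so $\mathbb E[e^{-R-R'}\sinh K]\ge0$. The variable $Y=|K|-R-R'$ therefore satisfies

$$\mathbb Ee^Y\le2\,\mathbb Ee^{-T}\le8/\lambda .$$

Since $-Y\le T\le Y+2(R+R')$, we have

$$|T|\le A+Y_++2(|R|+|R'|)\,\mathbf 1_{T>A}.$$

Moreover $R=\mathbb E[T\mid X]-\frac12\mathbb ET$, so $\|R\|_4\le\frac32\|T\|_4$. Taking $L^4$ norms gives

$$\|T\|_4\le A+\|Y_+\|_4+4p^{1/4}\|R\|_4\le A+\|Y_+\|_4+\tfrac12\|T\|_4 .$$

Thus $\|T\|_4$ is bounded uniformly in $\alpha$. In particular $T^2$ is uniformly integrable and $\mathbb E\delta^2\to1$.

The conditioned law of $T$ is at most $(1-\epsilon)^{-2}$ times the original one. Uniform integrability then gives

$$\limsup\operatorname{Var}T\le\frac{\psi'(\lambda+1)}{(1-\epsilon)^2}.$$

Eq. (8) reads $D\ge\alpha^2(\mathbb E\delta^2)^2/(4\operatorname{Var}T)$. Hence $\liminf D/\alpha^2\ge(1-\epsilon)^2d_c$, and we let $\epsilon\to0$.

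#### 4.3.2 Dimensions above the threshold

Fix $J\ge2$. For $0\le j<J$ put

$$b_j=\lambda+1+j,\qquad\sigma_J=\sum_{i<J}b_i^{-2},\qquad p_j=\frac{b_j^{-2}}{\sigma_J},\qquad n_j=\Big\lceil\frac{\alpha p_jb_j}2\Big\rceil .$$

Place a node at $X=\bigoplus_j\sqrt{cp_j/2}\;Q_j$, where the $Q_j$ are independent uniform points of $\mathbb{CP}^{n_j}$. Projectors have trace one, so the nodes lie in an affine space of dimension

$$\sum_jn_j(n_j+2)=\frac{\alpha^2}{4\sigma_J}+O(\alpha).$$

As $J\to\infty$ we have $\sigma_J\to\psi'(\lambda+1)$. If $d>d_c$, this dimension is therefore at most $D$ for every sufficiently large fixed $J$ and all large $\alpha$.

By Eq. (12), $\delta^2=c\sum_jp_jB_j$ with $B_j=e^{-E_j/n_j}$, where the $E_j$ are independent standard exponential variables. Define

$$v=-\frac\alpha2\ln\sum_jp_jB_j,\qquad\mathcal Z=\mathbb Ee^v .$$

We fix the scale $c$ by the normalization of $\Pi$, which gives $y=\rho\mathcal Ze^{-v}$. The inequality of arithmetic and geometric means gives

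$$0\le v\le v_\infty:=\sum_jE_j/b_j,$$

and $v\to v_\infty$ almost surely as $\alpha\to\infty$. Since $b_0>1$, the variable $(1+v_\infty)e^{v_\infty}$ is integrable.

Next we show that the density $h$ of $v$ is uniformly bounded and converges pointwise to that of $v_\infty$. The densities of the variables $\frac\alpha2p_j(1-B_j)$ are uniformly bounded and converge pointwise to those of $E_j/b_j$. They therefore converge in $L^1$ and $L^2$, and their convolution converges uniformly. This convolution is the density of $\frac\alpha2(1-e^{-2v/\alpha})$. Changing variable to $v$ gives the claim.

In the variable $v$ the divergence is

$$\mathrm{KL}(\Pi\|\Pi^\star)=\frac1{\mathcal Z}\int e^vh\ln h\,dv+\frac1{\mathcal Z}\,\mathbb E\Big[e^v\big(v-\ln\mathcal Z-\rho\ln y+y+\ln\Gamma(\rho)\big)\Big].$$

The second term converges by dominated convergence. For the first, we apply Fatou's lemma to $e^vh\ln(h_{\max}/h)\ge0$, where $h_{\max}$ is a common bound on the densities. The upper limit of the divergence is thus at most its value for $v=v_\infty$ and $\rho=\lambda$.

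To compute this value, note that $e^{-v_\infty}$ is a product of independent $\mathrm{Beta}(b_j,1)$ variables. Its law is therefore $\mathrm{Beta}(\lambda+1,J)$, and $\mathcal Z=(\lambda+J)/\lambda$. Under $\Pi$, the variable $y/(\lambda+J)$ has law $\mathrm{Beta}(\lambda,J)$, so $y$ has mean $\lambda$. Under $\Pi^\star$, $y$ has the Gamma law of shape $\lambda$. The ratio of the two densities is

$$\frac{\Gamma(\lambda+J)}{\Gamma(J)(\lambda+J)^\lambda}\Big(1-\frac y{\lambda+J}\Big)_+^{J-1}e^y\le\exp\frac{(\lambda+1)y}{\lambda+J}.$$

Hence $\limsup\Delta_D\le\lambda(\lambda+1)/(\lambda+J)$. Letting $J\to\infty$ completes the proof of Result 3.

## 5 Spatial ensembles with scalar latent variables

Here we derive Result 4. Let two nodes be drawn independently from any joint distribution of $\theta$ and of a position in a space of negative type. Then $\theta$ and $\theta'$ are independent and identically distributed. Moreover

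$$\mathbb E\big[h(\theta)h(\theta')e^{-t\delta}\big]\ge0 \tag{22}$$

for every continuous $h$ and every $t>0$. Both properties pass to weak limits. We show that the law (6) cannot have both.

**Independence forces a power law.** Put $G=1/g$ and

$$\Xi(p)=\int_0^{\delta_{\max}}G^{\lambda+1}e^{-pG}\,d\delta .$$

Under the law (6), the density of $(\theta,\theta')$ is $A(\theta\theta')$, where $A(u)=Cu^{-\lambda-1}\Xi(\nu/u)$. This function is finite and continuous for $\theta_1^2<u<\theta_2^2$.

Independence gives $A(\theta\theta')^2=A(\theta^2)A(\theta'^2)$. So $\ln A$ is an affine function of $\ln u$, and $\Xi(p)=cp^{-b}$ on an interval. Here $b>0$, because $\Xi$ is strictly decreasing.

By analyticity and uniqueness of the Laplace transform, the image of the measure $d\delta$ under $G$ is proportional to $y^{b-\lambda-2}dy$ on $(0,\infty)$. This image gives mass $\delta$ to the interval $(0,G(\delta)]$. It follows that $b>\lambda+1$, that $\delta_{\max}=\infty$, and that $g\propto\delta^{-\alpha}$ with $\alpha=1/(b-\lambda-1)$.

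**A power law violates Eq. (22).** Write $\delta=(\theta\theta')^{1/\alpha}\xi$. In the variables $\theta,\theta',\xi$ the density (6) factorizes. Thus the three variables are independent, and $\xi$ has a finite positive mean.

Take $h(\theta)=\theta^{1/\alpha}-\mathbb E\theta^{1/\alpha}$. As $t\to0$,

$$\mathbb E\big[h(\theta)h(\theta')e^{-t\delta}\big]=-t\,\mathbb E\xi\,\big(\operatorname{Var}\theta^{1/\alpha}\big)^2+o(t).$$

This is negative for small $t$, which proves Result 4.

Eq. (4) also holds with $\theta\theta'g$ in place of $g$. The entropy deficit of this ensemble is therefore bounded below by a positive constant that does not depend on the dimension. Result 4 concerns the full joint law. It does not rule out the fits to airport data in Refs. [1,2], which use a function of the single variable $\theta\theta'g(\delta)$.

## 6 Conclusions

We have shown that the optimal distance distribution of the classical information theory of networks comes from an actual distribution of nodes in a Euclidean space of finite dimension. This holds for both costs considered in Refs. [1,2], and Result 5 extends it to a large class of distance distributions with a dimension bound of optimal order.

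For a power-law linking probability, the behaviour at short distances does not determine the dimension. At large $\alpha$ the optimal distances are so concentrated that order $\alpha^2$ dimensions are needed. Above the threshold $d_c\alpha^2$, the optimal entropy is approached by nodes spread uniformly on a smooth homogeneous manifold, so no fractal structure is required. When scalar latent variables are added, no Euclidean, spherical or hyperbolic space supports the proposed optimum.

Three questions remain open. For exact realization at fixed $\lambda$, we place the limit points of $D^\star/\alpha^2$ only between $d_c$ and $17(\lambda+1)^2$. For fixed $\alpha>2$ and large $\lambda$, our lower and upper bounds are of order $\lambda$ and $\lambda^2$. Finally, the best realizable distribution is unknown in low dimension and in the presence of scalar latent variables.
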